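\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Rb}{\overline{\RR}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\pp}{\mathfrak{p}}
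\newcommand{\wt}{\tilde{w}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On Zeros and Valuations of Elliptic Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all solutions, on an arbitrary Abelian group, of the tropical form of Ward's recurrence. Apart from an explicit degenerate family, each is the sum of a quadratic form and an abstract N\'eron function. This describes the zeros and the valuations of every elliptic net, and extends a theorem of Akbary, Bleaney and Yazdani. We then decide, in every rank and every residue characteristic, which of these solutions are valuations of net polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field with a valuation $\nu:K\to\Rb=\RR\cup\{\infty\}$, which may be trivial and need not be discrete, and let $\pp=\{\nu>0\}$. Let $E/K$ be an elliptic curve with equation
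\begin{equation}\label{WE}
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6
\end{equation}
and discriminant $\Delta$. For $\PP=(P_1,\dots,P_r)\in E(K)^r$ with $P_i\neq\infty$ and $P_i\pm P_j\ne\infty$ $(i\neq j)$, the \emph{net polynomials} $\Psi_\vv,\Phi_\vv$ $(\vv\in\ZZ^r)$ of Stange \cite{Stange} satisfy $x(\vv\cdot\PP)=\Phi_\vv(\PP)/\Psi_\vv(\PP)^2$. For $r=1$ they are the division polynomials. The map $\vv\mapsto\Psi_\vv(\PP)$ is the basic example of the following notion.

\begin{defn}
An \emph{elliptic net} of rank $r$ is a map $W:A\to K$, where $A\cong\ZZ^r$, such that $W(0)=0$ and, for all $\p,\q,\rr,\s\in A$, the product
\[W(\p+\q+\s)W(\p-\q)W(\rr+\s)W(\rr)\]
and its two cyclic permutations in $\p,\q,\rr$ have sum zero.
\end{defn}

Such a map is odd, and the case $\s=0$ is the recurrence of Ward \cite{Ward}. The following is \cite[Theorem 1.9]{ABY}.

\begin{thm}[\bf Akbary, Bleaney, Yazdani]\label{ABY}
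Let $W:A\to K$ be an elliptic net. Suppose that $A$ has a basis $b_1,\dots,b_r$, and that there are integers $\rho_i>1$, such that $W(nb_i)=0$ exactly when $\rho_i\mid n$. Then $W^{-1}(0)$ is a subgroup of finite index.
\end{thm}

By applying this modulo $\pp$, they extended a criterion of Ayad \cite{Ayad} to higher rank \cite[Theorem 1.5]{ABY}. For an integral equation and points with $P_i,P_i\pm P_j\not\equiv\infty\pmod\pp$, some pair $\Psi_\vv(\PP),\Psi_{\vv+\ee_i}(\PP)$ lies in $\pp$ if and only if one of the points has singular reduction.

Theorem \ref{ABY} needs a hypothesis on the net, and it only detects whether a valuation is positive. Later work gives finer information in special cases. Xu \cite{Xu} classified the nets of rank one over a field. For division polynomials, Stange \cite{Stange2} and Naskr\k{e}cki and Verzobio \cite{NV} gave explicit valuations, following Cheon and Hahn \cite{CH}. Au-Yeung \cite{AY1,AY2} obtained formulas and bounds in rank two. These results on valuations all start from a curve. In this paper we describe the whole function $\nu\circ W$ for every net. We use only the following property of this function.

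\begin{defn}
Three elements of $\Rb$ are \emph{balanced} if the least of them occurs at least twice. Let $A$ be any Abelian group, and let $w:A\to\Rb$ be even and not identically $\infty$, with $w(0)=\infty$. We call $w$ a \emph{tropical net} if, for all $\p,\q,\rr,\s\in A$, the sum
\begin{equation}\label{trop}
w(\p+\q+\s)+w(\p-\q)+w(\rr+\s)+w(\rr)
\end{equation}
and its two cyclic permutations in $\p,\q,\rr$ are balanced. We call $w$ a \emph{Ward function} if this holds when $\s=0$.
\end{defn}

If $W$ is a nonzero elliptic net, then $\nu\circ W$ is a tropical net. For the trivial valuation it records the zero set of $W$.

A \emph{quadratic form} is a real function satisfying the parallelogram law. A \emph{group valuation} is an even map $u$ to $\Rb$ with $u(0)=\infty$ and $u(x+y)\ge\min(u(x),u(y))$. Put $\TT_\ell=\RR/\ell\ZZ$ for $0<\ell<\infty$, $\TT_\infty=\RR$ and $\TT_0=\{0\}$. For $t\in\TT_\ell$ let $|t|$ be the distance from $t$ to $0$, and let
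\[\beta(t)=\tfrac12\left(|t|-|t|^2/\ell\right).\]
We read this as $|t|/2$ if $\ell=\infty$, and as $0$ if $\ell=0$.

\begin{defn}
A \emph{N\'eron datum} on an Abelian group $H$ consists of $\ell\in[0,\infty]$, a homomorphism $\theta:H\to\TT_\ell$, and a group valuation $u$ on $H$. If $\ell>0$, we require that $u\ge0$ and that $u$ vanish outside $\ker\theta$.
\end{defn}

The functions $u-\beta\circ\theta$ are modelled on the formulas of N\'eron and Tate for local heights. Our main theorem says that the tropical recurrence alone forces this shape. Nothing is assumed about $A$ or $w$.

\begin{thm}\label{main}
Let $w:A\to\Rb$ be not identically $\infty$. Then $w$ is a Ward function if and only if
\[
w=\begin{cases}
Q+c+u-\beta\circ\theta&\text{on }H,\\
Q+L&\text{on }C,\\
\infty&\text{elsewhere.}
\end{cases}
\]
Here $Q$ is a quadratic form on $A$, $c\in\RR$, $(\ell,\theta,u)$ is a N\'eron datum on a subgroup $H$, $C=-C$ is a union of cosets of $H$ other than $H$, and $L:C\to\RR$ is even and affine on each coset. Moreover, one of the following holds.
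\begin{enumerate}[(I)]
\item $C$ is empty and $A/H$ has no element of order $2$.
\item $C$ is not empty, $\ell\in\{0,\infty\}$, and $w(x+y)+w(x-y)=\infty$ for all $x,y\notin H$.
\end{enumerate}
Every Ward function of type \textup{(I)} is a tropical net. If $w^{-1}(\infty)$ is a subgroup of index at least $4$, then we can take $H=A$.
\end{thm}

For zero sets we get a version of Theorem \ref{ABY} with no hypothesis.

\begin{cor}\label{zeros}
Let $W:A\to K$ be an elliptic net of rank $r$. There are subgroups $\Lambda\subseteq H\subseteq A$, and a union $C$ of at most $2^{r+1}$ cosets of $H$, such that $W$ is nonzero exactly on $(H\setminus\Lambda)\cup C$. The bound $2^{r+1}$ is attained for every $r\geq1$.
\end{cor}

Next we have a necessary and sufficient condition, which controls all levels of the valuation at once.

\begin{cor}\label{levels}
Let $w\ge0$ be a Ward function on $A$, and let $A$ be generated by elements $b_i$ with $w(b_i)=0$. The following are equivalent.
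\begin{enumerate}[(a)]
\item For some $i$ we have $w(3b_i)>0$ and $w(2b_i)+w(4b_i)>0$.
\item For some $i$ and some $x\in A$ we have $w(x)>0$ and $w(x+b_i)>0$.
\item The set $\{w>0\}$ is not a subgroup.
\item For some real $t\ge0$ the set $\{w>t\}$ is not a subgroup.
\end{enumerate}
\end{cor}

The hypothesis of Theorem \ref{ABY} rules out (a), so that theorem is a special case. If the $P_i$ have nonsingular reduction, then Ayad's theorem rules out (a) for $w=\nu\circ\Psi(\PP)$. The failure of (b) is then the main implication of \cite[Theorem 1.5]{ABY}.

Not every tropical net comes from a curve (Example \ref{nonreal}). To say which ones do, we need one more definition. For a N\'eron datum on $A$ with $u\ge0$, and for $t\ge0$, put
\[A_t=\{x\in\ker\theta:u(x)\ge t\},\qquad A_{t+}=\{x\in A:u(x)>t\},\qquad \gr_tA=A_t/A_{t+}.\]
Let $p$ be $0$ or a prime, and let $\varepsilon\in(0,\infty]$ and $h\in[0,\infty]$. For each prime $m$ put
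\[
\varphi_m(t)=\begin{cases}t&\text{if }m\ne p,\\ \min(\varepsilon+t,\,h+pt,\,p^2t)&\text{if }m=p,\end{cases}
\qquad \kappa_m(t)=\frac{\varphi_m'(t-)}{\varphi_m'(t+)}.
\]
The left derivative at $0$ is read as $m^2$ if $\ell=0$, and as $m$ if $\ell>0$.

\begin{defn}
The datum is \emph{$p$-admissible} if $\ell<\infty$, $u\ge0$, and the following holds for some $\varepsilon$ and $h$, with $h=0$ when $\ell>0$. For every prime $m$ and every $t\ge0$ we have $mA_t\subseteq A_{\varphi_m(t)}$, and the kernel of the induced map $m:\gr_tA\to\gr_{\varphi_m(t)}A$ has at most $\kappa_m(t)$ elements.
\end{defn}

For $p=0$ and $A=\ZZ^r$ this says that $\gr_tA$ is torsion free for $t>0$, and that the torsion of $\gr_0A$ has at most two generators, or one if $\ell>0$.

\begin{thm}\label{real}
Let $w:\ZZ^r\to\Rb$ satisfy $w(\ee_i)=w(\ee_i+\ee_j)=0$ and $w(\ee_i-\ee_j)<\infty$ for $i\ne j$. The following are equivalent.
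\begin{enumerate}[(a)]
\item $w(\vv)=\nu(\Psi_\vv(\PP))$ for some elliptic curve over a valued field of residue characteristic $p$, and some tuple $\PP$.
\item $w=Q+c+u-\beta\circ\theta$ for a quadratic form $Q$, a constant $c$, and a $p$-admissible N\'eron datum on $\ZZ^r$.
\end{enumerate}
\end{thm}

The implication (a)$\Rightarrow$(b) rests on the classical theory of local heights and formal groups; for $r=1$ over $p$-adic fields compare \cite{Stange2}. The new part is the converse. The same classical theory gives an exact formula for the common valuation of $\Psi_\vv^2$ and $\Phi_\vv$, with no congruence condition on the points (see \eqref{common}). It has the following consequence.

\begin{prop}\label{bound}
If the $a_i$ are integral and $P_i,P_i+P_j\not\equiv\infty\pmod\pp$ for $i\neq j$, then
\[\min\bigl(2\nu(\Psi_\vv(\PP)),\nu(\Phi_\vv(\PP))\bigr)\le\tfrac14\bigl(|v_1|+\dots+|v_r|\bigr)^2\nu(\Delta).\]
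The constant $\frac14$ is best possible.
\end{prop}

For $r=2$ the bound in \cite{AY2} is $\bigl(18(v_1^2+v_2^2)^2-4(v_1^2+v_2^2)\bigr)\nu(\Delta)$.

We do not determine which Ward functions of type (II) are tropical nets, or are valuations of elliptic nets. Section \ref{sec2} proves that the functions in Theorem \ref{main} satisfy the recurrence. Section \ref{sec3} studies the support and proves the two corollaries. Sections \ref{sec4} and \ref{sec5} complete the proof of Theorem \ref{main}, and Section \ref{sec6} treats net polynomials.

\section{Review of Ultrametrics and N\'eron Data}\label{sec2}

For a function $g$ on an Abelian group write
\[\partial g(x,y)=g(x+y)+g(x-y)-2g(x)-2g(y).\]
If $g$ is real valued and even with $g(0)=0$, and $e=\partial g$, then expanding gives
\begin{gather}
e(x+y,z)+e(x-y,z)+2e(x,y)\ \text{ is symmetric in }x,y,z,\label{I1}\\
e(x+y,x-y)+2e(x,y)=e(x,x)+e(y,y).\label{I2}
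\end{gather}
Since $\beta(t)=(t-t^2/\ell)/2$ for $0\le t\le\ell$, we also have
\begin{equation}\label{dbeta}
\partial\beta(s,t)=-\min(|s|,|t|).
\end{equation}
A quadratic form has the shape $b(x,x)$ with $b$ symmetric and bilinear. So it extends from any subgroup to the whole group, by tensoring with $\QQ$.

An \emph{ultrametric} on a set $X$ is a symmetric map $k:X\times X\to\Rb$ with $k(x,z)\ge\min(k(x,y),k(y,z))$. Equivalently, $k(x,y),k(y,z),k(z,x)$ are always balanced. The next lemma is the familiar four-point condition for trees; see \cite{SS} for its relation to Pl\"ucker equations.

\begin{lem}\label{four}
If $k$ is an ultrametric, then $k(x,y)+k(z,t)$, $k(x,z)+k(y,t)$ and $k(x,t)+k(y,z)$ are balanced. The same holds for $k(x,y)+a(x)+a(y)$, where $a$ is real valued.
\end{lem}

\begin{proof}
It suffices to show that the first sum is at least one of the others. We may assume that $k(x,z)$ is the largest of the four terms in the last two sums. Then $k(x,y)\ge k(y,z)$ and $k(z,t)\ge k(x,t)$. The function $a$ changes the three sums equally.
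\end{proof}

\begin{lem}\label{neron}
Let $(\ell,\theta,u)$ be a N\'eron datum on $H$, let $\lambda=u-\beta\circ\theta$, and let $s\in H$. Then $\lambda(x-y)+\lambda(x+y+s)=k(x,y)+a(x)+a(y)$ with $k$ an ultrametric and $a$ real valued. If $s=0$ and $\ell\in\{0,\infty\}$, we can take $a=0$.
\end{lem}

\begin{proof}
Put $\bar x=-x-s$ and $U(x,y)=u(x-y)+u(\bar x-y)$. The larger of these two terms, $M(x,y)$, is an ultrametric, because $u(\bar x-\bar y)=u(x-y)$. The smaller is $\min(M(x,y),u(x-\bar x))$. So for fixed $x$, the value $U(x,y)$ is a nondecreasing function of $M(x,y)$. As $U$ is symmetric, it is an ultrametric. This settles the case $\ell=0$.

Let $\ell>0$. Choose $\sigma$ with $2\sigma=\theta(s)$, and put $f(x)=|\theta(x)+\sigma|$. By \eqref{dbeta}, the required formula holds with $k=\min(f(x),f(y))+U(x,y)$ and $a(x)=-2\beta(\theta(x)+\sigma)$. Here $U\ge0$, and $U(x,y)>0$ forces $f(x)=f(y)$. To see that $k$ is an ultrametric, let $f(x)\le f(z)$. If $U(x,y)=0$, then $k(x,y)\le f(x)\le k(x,z)$. Otherwise the three minima all equal $f(x)$, and we use the inequality for $U$. If $\ell=\infty$ and $s=0$, then $a=-f$, and the whole expression is $\min(-f(x),-f(y))+U(x,y)$. The same argument applies to it.
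\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
A quadratic form changes the three sums \eqref{trop} equally, since $2Q(x-y)+2Q(x+y+s)=Q(2x+s)+Q(2y+s)$. So assume $Q=0$.

In type (I), suppose that one of the sums is finite, say \eqref{trop} itself. Then $\rr,\s,\p-\q$ and $2\p$ lie in $H$, so $\p,\q\in H$. Now apply Lemmas \ref{neron} and \ref{four} to the points $\p,\q,\rr,0$.

In type (II), put $\br{x,y}=w(x+y)+w(x-y)$. We must show that $\br{x,y}+\br{z,0}$ and its cyclic permutations are balanced. The pairing is an ultrametric on $H$ by Lemma \ref{neron}. It equals $2L(x)$ for $x\in C$ and $y\in H$, and it is infinite on all pairs not covered so far, up to order. If $x,y,z\in H$, use Lemma \ref{four}. If $x,y\in H$ and $z\in C$, the sums are $2L(z)$ plus $\br{x,y},\br{x,0},\br{y,0}$. If $x,y\in C$ and $z\in H$, one sum is infinite and two equal $2L(x)+2L(y)$. In the remaining cases all three are infinite.
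\end{proof}

We need two further lemmas for the converse.

\begin{lem}\label{val}
Let $u:H\to\Rb$ be even with $u(0)=\infty$, and suppose that
\begin{equation}\label{mid}
u(y+z)+u(y-z)=2u(y)\quad\text{whenever }u(z)>u(y).
\end{equation}
If $u$ is bounded below on each finitely generated subgroup, then $u$ is a group valuation.
\end{lem}

\begin{proof}
If $u(y+z)<\min(u(y),u(z))$, then by \eqref{mid} and induction the numbers $u(y+nz)$, $n\ge0$, form a decreasing arithmetic progression.
\end{proof}

The functional equation in the next lemma is considered by Jarczyk and Volkmann \cite{JV}. We include a proof of the statement that we use.

\begin{lem}\label{circle}
Let $f:A\to[0,\infty)$ satisfy $\min(f(x+y),f(x-y))=|f(x)-f(y)|$. Then $f=|\theta|$ for some $\ell$ and some homomorphism $\theta:A\to\TT_\ell$.
\end{lem}

\begin{proof}
The equation shows that $f(0)=0$ and that $f$ is even and subadditive. After dividing by the subgroup $f^{-1}(0)$, we may assume that $f(x)=f(y)$ only when $x=\pm y$.

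Call $x,y$ \emph{aligned} if $f(x-y)=|f(x)-f(y)|$. An element with $2x=0$ is aligned with every element. On $X=\{x:2x\ne0\}$, each $x$ is aligned with exactly one of $\pm y$. Put $\epsilon(x,y)=1$ if $x,y\in X$ are aligned, and $-1$ otherwise. We claim that $\epsilon(x,y)\epsilon(y,z)\epsilon(z,x)=1$. The product is unchanged by reordering or negating the elements. So we may assume that $f(x)\le f(y)\le f(z)$ and that $x,z$ are aligned with $y$. Then $f(x-z)\le f(z)-f(x)$, which proves the claim.

Let $P$ consist of $A\setminus X$ and the elements of $X$ aligned with a fixed element of $X$, if there is one. Then $A=P\cup-P$, any two elements of $P$ are aligned, and $f$ is injective on $P$. If $x,y\in P$ and $f(x)\ge f(y)$, then $x-y\in P$. Indeed, otherwise $y-x\in P$ is aligned with $y$, so $f(x)=|2f(y)-f(x)|$. This forces $y=0$ or $y=x$, and then $x-y\in P$ after all.

Let $F=f(P)$, and let $\psi:F\to P$ be the inverse of $f$. For $s\ge t$ in $F$ we have $s-t\in F$ and $\psi(s-t)=\psi(s)-\psi(t)$. By cancelling pairs in this way, any signed sum of elements of $F$ reduces to one in which all signs agree. Hence $\psi$ extends to a surjective homomorphism $\Gamma\to A$, where $\Gamma\subseteq\RR$ is generated by $F$, and every $t\ge0$ in $\Gamma$ is a sum of elements of $F$. If also $t\le s\in F$, then subtracting these elements in turn gives $s-t\in F$, so $t\in F$.

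If $F=\{0\}$, take $\ell=0$. Otherwise $\ker\psi$ is discrete, since $\psi$ is injective on $F$. So $\ker\psi=\ell\ZZ$, or it is trivial and we put $\ell=\infty$. This gives an embedding $\theta:A\cong\Gamma/\ker\psi\to\TT_\ell$. Every $t\in F$ is less than $\ell$. If $t>\ell/2$, then $\ell-t\in F$ and $\psi(\ell-t)=-\psi(t)$, which gives the contradiction $\ell-t=t$. Thus $f=|\theta|$.
\end{proof}

\section{Proofs of Corollaries \ref{zeros} and \ref{levels}}\label{sec3}

Let $w$ be a Ward function on $A$, with support $S=\{w<\infty\}$. For $x,y\in A$ and $a,b\in S$ put
\[\br{x,y}=w(x+y)+w(x-y),\qquad D(x,a)=\br{x,a}-2w(a),\qquad d(a,b)=\partial w(a,b).\]
Apply the definition to triples with zero, one or two elements outside $S$. We find that it is equivalent to the following three conditions.
\begin{enumerate}[(W1)]
\item $d$ is an ultrametric on $S$.
\item If $x\notin S$, then $D(x,\cdot)$ is constant on $S$.
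\item If $x,y\notin S$, then $\br{x,y}=\infty$.
\end{enumerate}
Let $\Lambda$ be the subgroup $\{x:x+S=S\}$. It is disjoint from $S$, since $0\notin S$. By (W2) it consists of the $x\notin S$ for which $D(x,\cdot)$ is finite. Put $B=S\cup\Lambda$. Then $\br{x,y}<\infty$ implies $x,y\in B$.

The condition $d(a,b)=\infty$ is an equivalence relation on $S$, whose equivalence classes we call \emph{classes}. The class of $a$ contains $\pm a+\Lambda$, and equals it if $B$ is a subgroup. We will often use the function
\[\Sigma(x,y,z)=\br{x+y,z}+\br{x-y,z},\]
which is the sum of the four values $w(x\pm y\pm z)$ and so is symmetric.

\begin{prop}\label{support}
One of the following holds.
\begin{enumerate}[(i)]
\item $B$ is a subgroup and $|B/\Lambda|\ge4$.
\item There is a class $C$ such that $H=B\setminus C$ is a subgroup and $C+H=C$. If $C\ne S$, then $2a\notin B$ for all $a\in C$.
\end{enumerate}
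\end{prop}

\begin{proof}
If there is only one class, then (ii) holds with $H=\Lambda$. Suppose that there are at least two. Then $x\in B$ if and only if $\br{x,b}<\infty$ for some $b\in S$. By (W1) and (W2), the finiteness of $\br{x,b}$ depends only on $x$ and the class of $b$. By symmetry, the finiteness of $\Sigma$ on $S^3$ depends only on the three classes. Since $\Sigma(a,a,b)=\br{2a,b}+2w(b)$, for $a,a'$ in the same class we get
\begin{equation}\label{reg}
2a\in B\iff\Sigma(a,a',b)<\infty\text{ for some }b\in S.
\end{equation}

Suppose that $2a\in B$ for all $a\in S$. If $a,a'$ are in the same class, then $a\pm a'\in B$ by \eqref{reg}. If they are not, then $a\pm a'\in S$. So $B$ is a subgroup, and (i) holds because there are two classes.

Otherwise, by \eqref{reg}, there is a class $C$ with $2a\notin B$ for all $a\in C$. Let $a\in C$ and $b\in S\setminus C$, so that $a\pm b\in S$. These two elements are in the same class, since $w(2a)=\infty$. One of them is in $C$, since $\Sigma(a,b,a)=\infty$. Hence $B\setminus C$ is contained in the stabilizer of $C$. Conversely, if $z$ stabilizes $C$, then $\br{z,a}<\infty$, so $z\in B$. Also $z\notin C$, as $C=-C$ and $0\notin C$. This gives (ii).
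\end{proof}

\begin{lem}\label{sep}
Let $H$ be a subgroup, and let $C\subseteq S$ be nonempty with $C+H=C$. Suppose that for each $z\in H$ the function $D(z,\cdot)$ is constant on $C$, with value $2Q_0(z)$.
\begin{enumerate}[(a)]
\item $Q_0$ is a quadratic form on $H$. If $Q$ is a quadratic form extending it to $A$, then $w-Q$ is affine on each coset of $H$ in $C$.
\item The function $\wt=w-Q_0$ on $H$ satisfies \eqref{mid}, and $d(z,x)=-2\wt(z)$ for $z\in H\cap S$ and $x\in C$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in C$ and $z,z'\in H$, the identity $\Sigma(x,z,z')=\Sigma(z,z',x)$ reads
\[4w(x)+4Q_0(z)+4Q_0(z')=4w(x)+2Q_0(z+z')+2Q_0(z-z').\]
So $Q_0$ is a quadratic form. The function $g=w-Q$ satisfies $g(x+z)+g(x-z)=2g(x)$, so it is affine on $x+H$.

The formula for $d(z,x)$ is immediate. Let $\wt(z)>\wt(y)$. If $z\in S$, then $d(z,x)<d(y,x)$, so $d(y,z)=-2\wt(z)$, and this is \eqref{mid}. If $z\notin S$, then $D(z,y)=2Q_0(z)$ by (W2), and this again is \eqref{mid}.
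\end{proof}

\begin{proof}[Proof of Corollary \ref{zeros}]
We may assume $W\neq0$. Apply Proposition \ref{support} with the trivial valuation. In case (i), take $H=B$ and $C$ empty. In case (ii) we have $\br{x,y}=\infty$ for all $x,y\notin H$. Let $a,b\in C$ be congruent modulo $2A+H$. After changing $b$ by an element of $H$, we can write $a=x+y$ and $b=x-y$. Then $x$ or $y$ lies in $H$, so $b\equiv\pm a\pmod H$. Hence $C$ has at most $2\,|A/2A|=2^{r+1}$ cosets.

For sharpness, put $n=3\sum v_i$ and consider the net
\[W(\vv)=t^{\,r+\frac12\sum v_i^2}\,\bigl(t^{-n/2}-t^{n/2}\bigr).\]
It is a rescaling of the net given by the hyperbolic sine. For $n>0$ it equals $(1-t^n)\prod t^{(v_i-1)(v_i-2)/2}$. So its values lie in $\ZZ[t]$, and at $t=0$ it becomes a net with support $\pm\{1,2\}^r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{levels}]
Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). Suppose that (a) fails. The function that is $0$ on $\{w=0\}$ and $\infty$ elsewhere is a Ward function. Let $S,\Lambda,B$ and the pairing refer to it for the moment. For each $i$, either $3b_i\in S$ or $2b_i,4b_i\in S$. In both cases $2b_i\in B$.

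We claim that $B$ is a subgroup. This holds in case (i) of Proposition \ref{support}. In case (ii) we must have $C=S$, since otherwise every $b_i$ lies in $H$. Thus $\br{x,y}<\infty$ implies that $x$ or $y$ lies in $\Lambda$. Taking $y=b_i$, we see that $2b_i\in\Lambda$ or $3b_i\in\Lambda$ for each $i$. Let $a\in S$. If $2b_i\in\Lambda$ for some $i$, then $\br{a+b_i,b_i}<\infty$, so $S=b_i+\Lambda$. Otherwise $3A\subseteq\Lambda$. Then $\br{a+b_i,a-b_i}<\infty$, so $S=\pm b_i+\Lambda$. This proves the claim.

Since $B$ contains every $b_i$, we get $B=A$, so $\{w>0\}=\Lambda$. Now apply Lemma \ref{sep} to $w$, with $H=\Lambda$ and $C=A\setminus\Lambda$. Here $Q_0=0$, so $w$ is a group valuation on $\Lambda$ by Lemma \ref{val}. Thus (d) fails.
\end{proof}

\section{Primitive Ward Functions}\label{sec4}

Suppose that $B=A$. Call a subgroup $H$ \emph{detached} if $\Lambda\subseteq H\ne A$ and $D(z,\cdot)$ is constant on $A\setminus H$ for every $z\in H$. By (W2), $\Lambda$ is detached. In Section \ref{sec5} we will divide by a maximal detached subgroup. Here we treat the resulting quotient.

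\begin{prop}\label{prim}
Let $w$ be a Ward function on a group $G$ with $|G|\ge4$. Suppose that $w$ is finite on $G\setminus\{0\}$ and that $\{0\}$ is the only detached subgroup. Then $w=Q+c-\beta\circ\theta$ on $G\setminus\{0\}$, where either $\ell=0$ or $\theta:G\to\TT_\ell$ is injective.
\end{prop}

We keep these hypotheses throughout the section. For nonzero $x,y$, the number $d(x,y)$ is finite exactly when $x\ne\pm y$. The main step is the following lemma.

\begin{lem}\label{key}
Let $a\ne\pm b$ be nonzero, let $t\le\tau=d(a,b)$, and suppose that $Z=\{z\ne0:d(z,a)<t\}$ is not empty. Then for some $z\in Z$ one of the four numbers $d(a\pm z,a)$, $d(b\pm z,b)$ is less than $\tau$.
\end{lem}

\begin{proof}
Suppose not. We will show that $H=Z\cup\{0\}$ is a detached subgroup. Put
\[g(x)=\min\bigl(\br{x,0}+\tau,\ \br{x,a}-2w(a)\bigr),\qquad (x|y)=\br{x,y}-g(x)-g(y)+\tau.\]
Then $g$ is real valued and even, $g(0)=0$, and $g(x)=2w(x)+\min(d(x,a),\tau)$ for $x\neq0$. It follows from (W1) that $(x|y)\ge0$, and we have $(a|b)=(a|0)=(b|0)=0$.

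The pairing $(\cdot|\cdot)$ is an ultrametric on $G$. This amounts to the inequality
\[\br{x,z}+g(y)\ge\min\bigl(\br{x,y}+g(z),\ \br{y,z}+g(x)\bigr).\]
Now $\br{\cdot,\cdot}$ satisfies the four-point condition, by Lemma \ref{four} for nonzero points and by definition when one point is $0$. So the inequality holds for each of the two functions whose minimum is $g$. Choosing the one that attains the minimum at $y$ proves it for $g$.

Write $x\sim y$ if $(x|y)>0$. This is an equivalence relation, and $0,a,b$ are pairwise inequivalent. Put $u(x)=\frac12(x|0)\geq0$, so that $2w=g-\tau+2u$ and $H=\{2u>\tau-t\}$. Then
\begin{equation}\label{gromov}
(x|y)=\tfrac12\partial g(x,y)+u(x+y)+u(x-y).
\end{equation}
Also
\[\partial g(x,z)+(x+z|y)+(x-z|y)=\Sigma(x,y,z)-2g(x)-2g(y)-2g(z)+2\tau\]
is symmetric in $x,y,z$.

Let $z\in Z$, so that $z\sim0$. By our assumption $u(a\pm z)=u(b\pm z)=0$. So \eqref{gromov} gives $\partial g(y,z)=0$ for $y=a,b$, and this also holds for $y=0$. For these three $y$ and any $x\in G$, the symmetry gives
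\[\partial g(x,z)+(x+z|y)+(x-z|y)=(y+z|x)+(y-z|x).\]
Take the minimum over the three $y$. One of them is equivalent to neither of $x\pm z$, so the minimum on the left is $\partial g(x,z)$. The right side is nonnegative. It vanishes for $y=0$ if $x\not\sim0$, and for $y=a$ if $x\sim0$. Hence $\partial g(x,z)=0$ for all $x$.

Now let $x\notin H$. Then $u(x)<u(z)$, so $(x|z)=2u(x)$, and \eqref{gromov} gives $u(x+z)+u(x-z)=2u(x)$. If $u(x+z)\ne u(x)$, then $u$ would decrease linearly along one of the sequences $x\pm nz$, contrary to $u\ge0$. So $G\setminus H$ is stable under translation by $H$, and $H$ is a proper subgroup. Finally $D(z,x)=(x|z)+g(z)-2u(x)=g(z)$. Thus $H\neq\{0\}$ is detached, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prim}]
Let $d_0=\inf d$. Adding a constant to $w$ shifts $d$ by a constant, so we may assume that $d_0$ is $0$ or $-\infty$. Let $w_0$ agree with $w$ on $G\setminus\{0\}$, with $w_0(0)=0$. Put $e=\partial w_0$ and $f(x)=e(x,x)$. Then $e(x,0)=0$, and $e(x,y)=d(x,y)$ for nonzero $x\ne\pm y$. For such $x,y$, the identity $\Sigma(x,y,x)=\Sigma(x,x,y)$ gives
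\begin{equation}\label{dup}
d(x+y,x)+d(x-y,x)+2d(x,y)=d(2x,y)+2f(x),
\end{equation}
where $d(2x,y)$ is read as $0$ if $2x=0$. We consider three cases.

\medskip
Case 1: $d_0$ is not attained. Fix nonzero $a\ne\pm b$ and put $\tau=d(a,b)$. By (W1) there are $z$ with $\eta=d(z,a)$ arbitrarily close to $d_0$. Call $z$ \emph{small} if $\eta$ is less than every value of $d$ on the nonzero elements among $a,b,a\pm b,2a,2b$. Then $d(z,x)=\eta$ for all these elements $x$. From $\Sigma(a,z,b)=\Sigma(a,b,z)$ and from \eqref{dup} we get
\begin{align}
d(a+z,b)+d(a-z,b)&=2\tau,\label{harm}\\
d(a+z,a)+d(a-z,a)&=2f(a)-j\eta,\label{self}
\end{align}
where $j=1$ if $2a\ne0$, and $j=2$ otherwise. By \eqref{harm} and (W1), each small $z$ satisfies one of the following.
\begin{enumerate}[(A)]
\item $d(a+z,a)\ge\tau$ and $d(a-z,a)\ge\tau$.
\item After replacing $z$ by $-z$ if necessary, $d(a+z,a)=\tau>d(a-z,a)$.
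\end{enumerate}
In (B) we have $2f(a)-j\eta<2\tau$. The same statements hold with $a$ and $b$ interchanged.

If $d_0=-\infty$, or if $d_0=0$ and $\min(f(a),f(b))>\tau$, then (A) holds for both $a$ and $b$ as soon as $\eta$ is close enough to $d_0$. This contradicts Lemma \ref{key}. So $d_0=0$ and $\min(f(a),f(b))\le\tau$. Since $a$ was arbitrary, \eqref{self} also shows that $f>0$ on $G\setminus\{0\}$.

We claim that $f(a)\ge\tau$. If (A) holds for some small $z$, this follows from \eqref{self}. In (B), the number $\tau'=d(a-z,a)$ equals $d(a+z,a-z)$. It is finite, so $2a\ne0$. Then \eqref{I2} gives $\tau'=f(a)+f(z)-2\eta$, while \eqref{self} gives $\tau+\tau'=2f(a)-\eta$. Hence $\tau\le f(a)+\eta$, and we let $\eta\to0$. Likewise $f(b)\ge\tau$.

We have shown that $e(x,y)=\min(f(x),f(y))$ for all $x,y\in G$. By \eqref{I2}, $f$ satisfies the equation of Lemma \ref{circle}. So $f=|\theta|$ with $\theta$ injective, and $w_0+\beta\circ\theta$ is a quadratic form by \eqref{dbeta}.

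\medskip
In the other two cases $d_0=0$ is attained. Then $d(x,y)>0$ defines an equivalence relation $x\sim y$ on $G\setminus\{0\}$, and not all elements are equivalent.

\medskip
Case 2: $f(z)=-\alpha<0$ for some $z$. By \eqref{dup} we have $d(2z,y)>0$ for every $y\notin\{0,\pm z\}$. Such $y$ exist, so $2z\ne0$, and they are all equivalent to each other. Hence none is equivalent to $z$. That is,
\[w(y+z)+w(y-z)-2w(y)=2w(z)\qquad(y\notin\{0,\pm z\}).\]
For $y\notin\ZZ z$ this gives $D(nz,y)=2n^2w(z)$. As $\ZZ z$ is not detached, we must have $G=\ZZ z$. Let $n_0=|G|$. The same relation gives
\[w(nz)=n^2w(z)-\alpha(n-1)\qquad(1\le n<n_0).\]
Take $c=\alpha$, $\ell=2\alpha n_0$ and $\theta(nz)=2\alpha n$. If $n_0=\infty$, the proposition holds with $Q(nz)=n^2w(z)$. If $n_0$ is finite, then $w((n_0-1)z)=w(z)$ gives $w(z)=\alpha/n_0$, and it holds with $Q=0$.

\medskip
Case 3: $f\ge0$, so that $e\ge0$. If $f=0$, then $e=0$ by \eqref{I2}. So $w_0$ is a quadratic form, and we take $\ell=0$.

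Suppose instead that $f(x)>0$, and let $X=\{x':x'\sim x\}$. Let $y\notin X$ be nonzero. By \eqref{I2} we have $e(x+y,x-y)>0$, so $x+y\sim x-y$. By \eqref{dup} one of these elements lies in $X$, so both do. Then \eqref{dup}, with $x$ and $y$ interchanged, gives $f(y)=0$. By \eqref{I2} it follows that $e(y,y')=0$ for all $y,y'\notin X$. Also $e(y,x')=0$ and $e(x,x')>0$ for $x'\in X$. Therefore
\[H=G\setminus X=\{y:e(y,\cdot)=0\}.\]
By \eqref{I1} and $e\ge0$, this is a subgroup. It is nonzero and proper, and $D(y,x')=2w_0(y)$ for $y\in H$ and $x'\in X$. So it is detached, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

We first prove the last assertion of the theorem.

\begin{prop}\label{full}
If $B=A$ and $|A/\Lambda|\ge4$, then $w=Q+c+u-\beta\circ\theta$ for a N\'eron datum on $A$.
\end{prop}

\begin{proof}
We may subtract quadratic forms and constants from $w$, since this does not change the detached subgroups.

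\medskip
Step 1: Detached subgroups. Let $H$ be detached, and apply Lemma \ref{sep} with $C=A\setminus H$. The function $\wt$ is bounded below on $H$. Indeed, if $d(x,y)<\infty$ for some $x,y\notin H$, then $-2\wt(z)\le d(x,y)$ by (W1). If not, then $A\setminus H=\pm x+\Lambda$, so $|H/\Lambda|\le2$, and $\wt=-\frac12d(\cdot,x)$ is constant on $H\setminus\Lambda$. By Lemma \ref{val}, $\wt$ is a group valuation on $H$.

Let $N$ be the union of a maximal chain of detached subgroups. The forms $Q_0$ are compatible along the chain. After subtracting an extension of their union, $w$ is a group valuation on $N$. If $N=A$, we are done, with $\ell=0$. Otherwise $N$ is a maximal detached subgroup, $w$ is affine on its other cosets, and
\begin{equation}\label{low}
d(x,y)\ge-2w(z)\qquad(x,y\notin N,\ z\in N\setminus\Lambda).
\end{equation}

\medskip
Step 2: Descent to $A/N$. For $x\notin N$ and $z\in N$ write $w(x+z)=w(x)+L_x(z)$, and put $L_x=0$ for $x\in N$. The homomorphism $L_x:N\to\RR$ depends only on $x$ modulo $N$, and $L_{-x}=-L_x$. We claim that $L_{x+y}=L_x+L_y$.

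Suppose first that $x,y,x\pm y\notin N$. Then
\[d(x+nz,y)=d(x,y)+n\,(L_{x+y}+L_{x-y}-2L_x)(z).\]
The left side is constant in $n\in\ZZ$ if $z\in\Lambda$, and is bounded below by \eqref{low} otherwise. So $L_{x+y}+L_{x-y}=2L_x$. Interchanging $x$ and $y$ and adding gives the claim in this case.

It remains to show that $L_{2x}=2L_x$ for $x\notin N$. If $2x\in N$, then $L_x=-L_x=0$. If $2x,3x\notin N$, the pair $(x,2x)$ gives $L_{3x}=3L_x$ and $L_{3x}=L_x+L_{2x}$. If $3x\in N$, we must show that $L_x=0$. When there is some $y\notin N+\ZZ x$, this follows from $L_y=L_{y+3x}=L_y+3L_x$. Otherwise $|A/N|=3$, so $N\ne\Lambda$. For $z\in N\setminus\Lambda$ we have
\[d(x+nz,x)=w(2x)-4w(x)+w(nz)-3nL_x(z).\]
Now $w(nz)=w(z)$ for all $n$ outside a proper subgroup of $\ZZ$, so \eqref{low} gives $L_x(z)=0$. Since $N\setminus\Lambda$ generates $N$, the claim is proved.

The bilinear map $(x,z)\mapsto L_x(z)$ vanishes on $N\times N$. Choosing a complement of $N\otimes\QQ$ in $A\otimes\QQ$, we extend it to a symmetric bilinear form $b$ on $A$. After subtracting $\frac12b(x,x)$, the function $w$ is unchanged on $N$ and is constant on every other coset.

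Thus $w$ induces a function on $G\setminus\{0\}$, where $G=A/N$. Give it the value $\infty$ at $0$. It is a Ward function, because $d$ is unchanged on pairs with $x\not\equiv\pm y\pmod N$ and becomes $\infty$ on the others. A detached subgroup of $G$ lifts to a detached subgroup of $A$. So Proposition \ref{prim} applies if $|G|\ge4$. If $|G|\le3$, the induced function is constant on $G\setminus\{0\}$. Subtracting a quadratic form on $G$ and a constant, we may assume that
\[w=-\beta\circ\theta\quad\text{on }A\setminus N,\]
where either $\ell=0$, or $\ker\theta=N$ and $|G|\ge4$. On $N$ the function $w$ is still a group valuation, and \eqref{low} still holds.

\medskip
Step 3: Gluing. If $w\ge0$ on $N$, we finish by taking $u=w$ on $N$ and $u=0$ elsewhere. Let $z\in N\setminus\Lambda$.

If $\ell>0$, choose $x,y$ with $0<|\theta(x)|<|\theta(y)|$. By \eqref{dbeta} we have $d(x,y)=d(x+z,y)=|\theta(x)|$ and $d(x+z,x)=|\theta(x)|+w(z)$. So $w(z)\ge0$ by (W1). If $\ell=0$ and $|G|\ge4$, apply \eqref{low} to a pair with $x\pm y\notin N$, for which $d(x,y)=0$. If $|G|=3$, apply it with $y=x+z$, for which $d(x,y)=w(z)$. In both cases $w(z)\ge0$.

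There remains the case where $|G|=2$ and $w(z)=-\alpha<0$. Let $M$ be the subgroup $\{y\in N:w(y)>-\alpha\}$, and fix $x\notin N$. For $y\in N$, \eqref{low} gives
\[w(y)+w(2x+y)=d(x+y,x)\ge2\alpha.\]
So $y\in M$ or $2x+y\in M$. As $z\notin M$, the group $A/M$ is cyclic of order $4$, generated by $x$. We have $w=-\alpha$ on $N\setminus M=z+M$, and the inequality then gives $w\ge3\alpha$ on $M$. Take $\ell=32\alpha$ and $c=3\alpha$, and let $\theta$ have kernel $M$, with $\theta(x)=\ell/4$. Let $u=w-3\alpha$ on $M$ and $u=0$ elsewhere. Since $\beta(\ell/4)=3\alpha$ and $\beta(\ell/2)=4\alpha$, we get $w=c+u-\beta\circ\theta$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
We use Proposition \ref{support}. In case (i), apply Proposition \ref{full} to $H=B$ and extend $Q$ to $A$. If $2x\in B$, choose $a\in S$ with $2x+a\in S$. Then $\br{x+a,x}<\infty$, so $x\in B$. Hence $w$ is of type (I).

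In case (ii) we have $\br{x,y}=\infty$ for all $x,y\notin H$. Since $C$ is a class, Lemma \ref{sep} applies, by (W1) and (W2). It gives $Q$ and $L$. It remains to show that $\wt=c+u-\beta\circ\theta$ on $H$ with $\ell\in\{0,\infty\}$.

If $|H/\Lambda|\le3$, then $H\setminus\Lambda$ lies in a single class. So $\wt$ is constant on it, and $\wt$ is a group valuation. Otherwise Proposition \ref{full} gives $\wt=Q'+c+u-\beta\circ\theta$. Let $z\in H\setminus\Lambda$ and $c_n=\wt(nz)$. Then $c_n\ge n^2Q'(z)-O(n)$, and $c_n=n^2Q'(z)+O(n)$ for infinitely many $n>0$.

If $Q'(z)>0$, then $c_n\to\infty$. But \eqref{mid} then gives $c_{n+1}+c_{n-1}=2c_1$ for large $n$, which is absurd. If $Q'(z)<0$, there is a least $n$ with $c_n<c_1$. By \eqref{mid} the sequence is an arithmetic progression from $c_{n-1}$ onwards, which is also absurd. So $Q'$ vanishes on $H\setminus\Lambda$, and hence on $H$ by the parallelogram law.

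If $\ell=\infty$, we are done. If $\ell<\infty$, then $\wt$ is bounded below on finitely generated subgroups. By Lemma \ref{val} it is a group valuation, so it comes from a datum with $\ell=0$.
\end{proof}

\section{Proofs of Theorem \ref{real} and Proposition \ref{bound}}\label{sec6}

After extending $K$, we may assume that it is algebraically closed and complete, with value group $\RR$. Let $k$ be its residue field, of characteristic $p$.

We recall the following facts (see \cite[Chapter III]{Lang}, \cite[Chapters V and VI]{AECII} and \cite{Tate}). The curve $E$ has a \emph{standard model} of one of two kinds. The first has good reduction, and we put $\ell=0$. The second is a Tate curve with $E(K)\cong K^\times/q^\ZZ$; we put $\ell=\nu(q)$ and let $\theta:E(K)\to\TT_\ell$ be induced by $\nu$. If $x'$ is the coordinate on the standard model, put $u(P)=\max(0,-\frac12\nu(x'(P)))$. Then $(\ell,\theta,u)$ is a N\'eron datum on $E(K)$, and $u-\beta\circ\theta$ is the N\'eron local height up to a constant. The coordinate on the model \eqref{WE} is $x=\sigma^2x'+\rho$. With $s=\nu(\sigma)$ and $\lambda=u-\beta\circ\theta-s$, the quasi-parallelogram law reads
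\begin{equation}\label{quasi}
\partial\lambda(P,P')=\nu(x(P)-x(P'))\qquad(P,P'\ne\infty).
\end{equation}

For a function $\phi$ on $E(K)$, let $Q_\phi$ be the quadratic form on $\ZZ^r$ that agrees with $\phi(\vv\cdot\PP)$ at all $\ee_i$ and $\ee_i+\ee_j$ $(i\ne j)$. For independent points over $\QQ$, the next lemma is essentially contained in \cite[Section 2]{ABY}, and we follow that argument.

\begin{lem}\label{height}
We have $\nu(\Psi_\vv(\PP))=\lambda(\vv\cdot\PP)-Q_\lambda(\vv)$.
\end{lem}

\begin{proof}
Both sides are continuous in $\PP$, and independent tuples are dense by Baire's theorem. So let $\PP$ be independent. By \cite[Lemma 4.2 and Corollary 5.2]{Stange}, $\Psi_\vv(\PP)\ne0$ for $\vv\neq0$, and
\[\Psi_{\vv+\vv'}\Psi_{\vv-\vv'}=\Psi_\vv^2\Psi_{\vv'}^2\bigl(x(\vv'\cdot\PP)-x(\vv\cdot\PP)\bigr).\]
Put $g(\vv)=\lambda(\vv\cdot\PP)-\nu(\Psi_\vv(\PP))$ and $g(0)=0$. By \eqref{quasi}, $\partial g(\vv,\vv')=0$ when $\vv\ne\pm\vv'$. The pairs $(2\vv,\vv)$, $(3\vv,\vv)$, $(4\vv,\vv)$ and $(3\vv,2\vv)$ then give $g(2\vv)=4g(\vv)$. So $g$ is a quadratic form. It equals $Q_\lambda$ because $\Psi_{\ee_i}=\Psi_{\ee_i+\ee_j}=1$.
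\end{proof}

Write $E_t$ and $\gr_tE$ for the filtration of $E(K)$. If $p>0$, let $\varepsilon=\nu(p)$, and let $h$ be the valuation of the coefficient of $T^p$ in the series $[p](T)$ of the formal group of the standard model. For a Tate curve $h=0$.

\begin{lem}\label{formal}
For every prime $m$ and every $t\ge0$ we have $mE_t=E_{\varphi_m(t)}$, and the kernel of $m:\gr_tE\to\gr_{\varphi_m(t)}E$ has exactly $\kappa_m(t)$ elements. For $p>0$ and $\ell=0$, every $h\in[0,\infty]$ occurs for some $E/K$.
\end{lem}

\begin{proof}
The group $E_0$ is divisible, and $\gr_0E$ is the group of points of the reduced curve if $\ell=0$, or $k^\times$ if $\ell>0$. The curve is supersingular modulo $\pp$ exactly when $h>0$. This gives the case $t=0$.

For $t>0$, the group $E_t$ is the disc $\nu(T)\ge t$ in the formal group \cite[Chapter IV]{AEC}, and $\gr_tE\cong k$. Write $[m](T)=\sum c_iT^i$ and $\varphi(t)=\min_i(\nu(c_i)+it)$. By Weierstrass preparation, $[m]$ maps $E_t$ onto $E_{\varphi(t)}$. The induced map on $k$ is an additive polynomial, whose highest and lowest exponents are $\varphi'(t-)$ and $\varphi'(t+)$. So the order of its kernel is their quotient. If $m\ne p$, then $c_1$ is a unit and $\varphi(t)=t$. If $m=p$, the exponents are powers of $p$, and $c_p$ or $c_{p^2}$ is a unit. So $\varphi=\varphi_p$.

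An ordinary curve has $h=0$. The coefficient $c_p$ is an integer polynomial in the $a_i$. Restrict it to a line joining a lift of a supersingular equation, at the parameter $0$, to a lift of an ordinary one. We get a polynomial whose reduction is nonzero and vanishes at $0$. Such a polynomial maps $\pp$ onto $\pp$, so every $h>0$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
Put $A=\ZZ^r$. If (a) holds, pull back the datum on $E(K)$ along $\vv\mapsto\vv\cdot\PP$. Each $\gr_tA$ embeds in $\gr_tE$, so (b) follows from Lemmas \ref{height} and \ref{formal}.

Now assume (b). Choose $K$ with $k$ uncountable of characteristic $p$, and with $\nu(p)=\varepsilon$ if $p>0$. Choose $E/K$ with the given $\ell$ and $h$, and a model with $s=-c$. It suffices to construct a homomorphism $\iota:A\to E(K)$ preserving $u$ and $\theta$. Indeed, put $P_i=\iota(\ee_i)$, so that $w(\vv)=Q(\vv)+\lambda(\vv\cdot\PP)$. The conditions on $w$ give $P_i,P_i\pm P_j\ne\infty$ and $Q=-Q_\lambda$, and Lemma \ref{height} gives (a). We build $\iota$ one generator at a time, in the manner of the proof of Ulm's theorem in \cite{Kap}.

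\medskip
Step 1: Large $t$. If $p=0$, the groups $\gr_tA$ with $t>0$ are torsion free, so at most $r$ of them are nonzero. We start with the zero map on $\{u=\infty\}$.

Let $p>0$ and $\varphi=\varphi_p$. Choose $t_0>0$ beyond the break points of $\varphi$, and put $t_{n+1}=\varphi(t_n)$, so that $t_n\to\infty$. Multiplication by $p$ is injective on $\gr_tA$ and on $\gr_tE$ for $t\ge t_0$. So it embeds $A_{t_n}/A_{t_{n+1}}$ in $A_{t_{n+1}}/A_{t_{n+2}}$. These are $\FF_p$-spaces of dimension at most $r$. After increasing $t_0$, we may assume that all the embeddings are bijective.

Choose finitely many $x_j$ whose images form bases of the groups $\gr_tA$ for $t_0\le t<t_1$. Then the $p^nx_j$ give bases of all $\gr_tA$ with $t\ge t_0$. Choose $R_j\in E(K)$ with $u(R_j)=u(x_j)$, whose images in each $\gr_tE\cong k$ are independent over $\FF_p$. For integers $n_j$ we have
\[u\Bigl(\sum n_jx_j\Bigr)=\min_j\varphi^{\,\ord_pn_j}(u(x_j))=u\Bigl(\sum n_jR_j\Bigr),\]
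where the exponent denotes iteration. So $x_j\mapsto R_j$ defines a homomorphism preserving $u$. The span of the $x_j$ is dense in $A_{t_0}$ for the topology defined by $u$, and $E_{t_0}$ is complete. Hence the map extends to $A_{t_0}$. Finally, $A_{0+}/A_{t_0}$ is a finite $p$-group, so only finitely many nonzero $\gr_tA$ remain.

\medskip
Step 2: The remaining $t$. We treat them in decreasing order. Suppose that $\iota:A'\to E_0$ preserves $u$, where $A_{t+}\subseteq A'\subset A'+\ZZ x\subseteq A_t$, and $x$ has prime or infinite order modulo $A'$. Let $I$ be the image of $A'$ in $\gr_tE$. It suffices to choose $\iota(x)\in E_t$ so that $\iota$ extends and embeds $(A'+\ZZ x)/A_{t+}$ in $\gr_tE$.

If the order is infinite, then $t=0$ or $p=0$. So $\gr_tE$ is uncountable and has finite $n$-torsion for each $n$. As $I$ is countable, some element of $\gr_tE$ has no nonzero multiple in $I$. Take $\iota(x)$ to be a lift of it.

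Suppose that the order is a prime $m$. Then $\iota(mx)\in E_{\varphi_m(t)}$. By Lemma \ref{formal}, the equation $mR=\iota(mx)$ has solutions $R\in E_t$. Their images fill a coset of the kernel $J$ of $m:\gr_tE\to\gr_{\varphi_m(t)}E$, because the same lemma shows that $m$ maps $E_{t+}$ onto $E_{\varphi_m(t)+}$. Suppose that this coset lies in $I$. Then $J\subseteq I$, which gives $\kappa_m(t)$ elements of $A'/A_{t+}$ in the kernel of $m$ on $\gr_tA$. If $a\in A'$ has the same image as $R$, then $x-a$ is a further element of that kernel. This contradicts admissibility. So some solution $R$ has image outside $I$, and $\iota(x)=R$ has the required property.

\medskip
Step 3: We now have $\iota$ on $A_0=\ker\theta$. Since $E_0$ is divisible, $\iota$ extends to a homomorphism $A\to E_0$, and the surjection $E(K)\to\TT_\ell$ has a homomorphic section $\gamma$. The map $\iota+\gamma\circ\theta$ preserves $\theta$. It preserves $u$ because $u$ vanishes outside $\ker\theta$ on both groups.
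\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Since \eqref{WE} is integral, so are $\sigma$ and $\rho$ (the proof of \cite[Proposition VII.1.3]{AEC} applies to any valuation ring). Also $\nu(\Delta)=\ell+12s$. Put
\[\delta(P)=\max\bigl(0,-\tfrac12\nu(x(P))\bigr)=\max(0,u(P)-s),\qquad \mu(P)=\beta(\theta(P))+\max(0,s-u(P)).\]
Then $\lambda=\delta-\mu$ and $0\le\mu\le\ell/8+s\le\nu(\Delta)/8$. Lemma \ref{height} gives
\begin{equation}\label{common}
\min\bigl(2\nu(\Psi_\vv(\PP)),\nu(\Phi_\vv(\PP))\bigr)=2Q_\mu(\vv)-2\mu(\vv\cdot\PP)-2Q_\delta(\vv).
\end{equation}
This holds first when $\vv\cdot\PP\ne\infty$, and then for all $\PP$ by continuity. Under our hypothesis $Q_\delta=0$. The coefficient of $v_i^2$ in $Q_\mu$ is at most $\nu(\Delta)/8$, and that of $v_iv_j$ is at most $\nu(\Delta)/4$ in absolute value. The bound follows. Equality holds on a Tate curve for $r=1$, $\theta(P_1)=\ell/2$ and even $v_1$.
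\end{proof}

\begin{exam}\label{nonreal}
For $n\ne0$ let $w(n)$ count the divisors of $n$ among $5,10,30$, and let $w(0)=\infty$. This is a group valuation on $\ZZ$, and hence a tropical net. Suppose that $w=Q+c+u-\beta\circ\theta$ for a $p$-admissible datum. Then $Q=0$, since $u(n)=u(1)$ for infinitely many $n$. If $\theta(1)\ne0$, it has finite order $n_0$, since $w$ takes finitely many values. Then $w(n_0)>w(1)$, so $5\mid n_0$, and this forces $w(2)\ne w(1)$, which is false. So $\theta=0$ and $0<u(5)<u(10)<u(30)$. Now $\gr_{u(5)}\ZZ$ has order $2$ and $\gr_{u(10)}\ZZ$ has order $3$, so $p$ would equal both $2$ and $3$. Thus $w$ is not the sequence of valuations of the division polynomials of any point.
\end{exam}

\begin{rem}
To apply Corollary \ref{levels} to net polynomials, one needs them to be integral. The proof of \cite[Proposition 1.6]{ABY} gives this when the $x(P_i)$ are integral and distinct modulo $\pp$. That follows from $P_i,P_i\pm P_j\not\equiv\infty$ if the points have nonsingular reduction, but not if several are singular. For example, on a Tate curve with $\ell=12$, take $P_1,P_2,P_3$ with $\theta(P_i)=2,3,-1$. None of the points $P_i,P_i\pm P_j$ reduces to $\infty$, yet Lemma \ref{height} gives $\nu(\Psi_{(1,1,1)}(\PP))=-1$. Theorem \ref{main} and formula \eqref{common} do not require the values $\Psi_\vv(\PP)$ to be integral.
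\end{rem}

\end{document}
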